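\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\VSP}{{\rm VSP}}
\newcommand{\SSP}{{\rm SSP}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\title{\textbf{Real Sums of Powers and Pairs of Parabolas}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

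\begin{abstract}\noindent
Micha{\l}ek and Moon used computer algebra to describe the algebraic boundary of the space of real Waring decompositions of a quaternary quadric, together with its singular strata. We prove their theorem by hand. Up to an isometry, every apolar scheme of length four is an intersection of two parabolas, and the strata can be read from the roots of one quartic polynomial. We also give a short proof of their result that the real rank boundary of quaternary cubics is an irreducible hypersurface of degree forty.
\end{abstract}

\section{Introduction}
Let $f\in S^d(V^*)$ be a real form. A \emph{Waring decomposition} of $f$ over a field $K$ is an identity
$$f=\lambda_1\ell_1^d+\dots+\lambda_r\ell_r^d$$
with scalars $\lambda_i$ and linear forms $\ell_i$ over $K$, and the least possible $r$ is the \emph{rank} of $f$ over $K$. The shortest complex decompositions define points of the Hilbert scheme of $\PP(V^*)$. Their closure is the variety of sums of powers $\VSP(f)$. Those with all $[\ell_i]$ real form the space of sums of powers $\SSP(f)$ of \cite{MMSV}. Take the Euclidean closure of $\SSP(f)$ in the real locus of $\VSP(f)$ and remove its interior. The Zariski closure of what remains is the \emph{algebraic boundary} $\partial_{alg}\SSP(f)$.

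We return to two questions answered by Micha{\l}ek and Moon \cite{MM}:
\begin{enumerate}
\itemsep0em
\item What is the geometry of $\partial_{alg}\SSP(f)$ for $f=x_1x_4+x_2^2+x_3^2$?
\item Which hypersurface bounds the set of quaternary cubics of real rank five?
\end{enumerate}

The first part of this article concerns their main theorem \cite[Theorem 2.11]{MM}, whose eight statements appear below as Theorem \ref{th:main}. The original proof works on affine patches of $\VSP(f)$ computed by Ranestad and Schreyer \cite{RS}. It proceeds by elimination, tests of absolute irreducibility and primary decomposition in Macaulay2. We replace all of this, including the computation of the patches, by Lemma \ref{lem:patch}: after a translation, the schemes in a patch are exactly
$$u^2=2av+p,\qquad v^2=2bu+q.$$
Substituting one equation into the other reduces the theorem to the multiple roots of a quartic. Complex conjugation exchanges the two parabolas, and this accounts for the statements over $\QQ$ and $\RR$.

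Our proof quotes no result of \cite{MM}, \cite{RS} or \cite{JRS}, but it owes several ideas to these papers. The patches, and the fact that they are affine spaces, are from \cite{RS}. So are the description of apolarity by a linear functional on the coordinate algebra (see also \cite[Proposition 2.1]{JRS}) and the fact that the dual quadric detects nonreduced points. The use of the nonreduced locus to find the real boundary is from \cite{MMSV,MM}. The pair of parabolas is familiar in singularity theory as the miniversal deformation of $\CC[u,v]/(u^2,v^2)$, and a general local comparison of apolar schemes with the Gorenstein locus of the Hilbert scheme is proved in \cite{JRS}. Our observation is that this deformation describes a whole patch, with its real structure.

Jelisiejew, Ranestad and Schreyer \cite{JRS} discovered, after \cite{MM} was written, that the patches do not cover $\VSP(f)$, because a limit of apolar schemes need not be apolar. We prove the theorem both on a patch, which is the setting of \cite{MM}, and on the union of all patches. As a supplement, Proposition \ref{prop:limits} determines what happens at the remaining points. It also shows that $\VSP(f)$ is smooth, which was left open in \cite{JRS}.

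The second part, independent of the first, treats the second question. The answer \cite[Proposition 3.4]{MM} is a join of degree $40$, found there by running a decomposition algorithm over $\QQ(t)$. This hypersurface is the zero set of Salmon's invariant $I_{40}$, and it is studied through the invariants and normal forms of cubic surfaces in \cite{DvG,DS,SS}. We obtain its degree and irreducibility directly from Sylvester's Pentahedral Theorem, by computing a group of units.

\section{The Boundary of the Space of Sums of Powers}
Both real boundaries in this article will be identified by the following standard argument.

\begin{lemma}\label{lem:separation}
Let $Z\subset\CC^n$ be an irreducible hypersurface and let $S\subset\RR^n$. Suppose that $S\setminus Z$ is a nonempty union of connected components of $\RR^n\setminus Z$, but not of all of them. Then the boundary of $S$ and the boundary of its Euclidean closure both have Zariski closure $Z$.
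\end{lemma}
\begin{proof}
Each of the two boundaries lies in $Z$ and disconnects $\RR^n$. The real locus of a proper subvariety of $Z$ has dimension at most $n-2$, so none of its subsets disconnects $\RR^n$.
\end{proof}

For the rest of this section $f=x_1x_4+x_2^2+x_3^2$. The operators $y_j=\partial/\partial x_j$ are homogeneous coordinates on $\PP^3=\PP(V^*)$. The dual quadric $Q\subset\PP^3$ is defined by $\Omega(f)=4y_1y_4+y_2^2+y_3^2$.

\begin{definition}[$\fV$, $\fF$, $\fB$]{\rm
A scheme $\Gamma\subset\PP^3$ is \emph{apolar} to $f$ if every quadric containing it annihilates $f$. Let $\fV$ be the locus of apolar schemes in the Hilbert scheme of four points, with the reduced structure. Let $\fF\subset\fV\times\PP^3$ be the universal family, $\pi$ the projection to $\fV$, and $\fB=\fV\times Q$.}
\end{definition}

Since $f$ has full rank, apolar schemes span $\PP^3$. Among the schemes of length four that span $\PP^3$ apolarity is a closed condition, as the quadrics containing them form a vector bundle. So $\fV$ is locally closed. By linear duality, its reduced members are the Waring decompositions of $f$ with four terms.

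\subsection{Affine Patches}
The plane $y_1=0$ is tangent to $Q$. On its complement $\AAA^3$ we use the coordinates
$$u=\frac{y_2+iy_3}{2y_1},\qquad v=\frac{y_2-iy_3}{2y_1},\qquad w=\frac{y_4}{y_1}.$$
Here $Q$ is given by $w+uv=0$, and complex conjugation is $(u,v,w)\mapsto(\bar v,\bar u,\bar w)$. The complex group $G={\rm SO}(f)$ acts on $\fV$ and contains the \emph{translations}
$$\tau_{s,t}(u,v,w)=(u+s,\ v+t,\ w-tu-sv-st).$$
The patch $U\subset\fV$ is the open set of apolar schemes contained in $\AAA^3$.

\begin{lemma}\label{lem:patch}
Let $\Gamma(a,b,p,q)\subset\AAA^3$ be the scheme
\begin{equation}\label{eq:parabolas}
u^2=2av+p,\qquad v^2=2bu+q,\qquad w=uv-2ab.
\end{equation}
Then $(s,t,a,b,p,q)\mapsto\tau_{s,t}\Gamma(a,b,p,q)$ is an isomorphism $\AAA^6\to U$. Complex conjugation sends $(s,t,a,b,p,q)$ to $(\bar t,\bar s,\bar b,\bar a,\bar q,\bar p)$.
\end{lemma}
\begin{proof}
Homogenize the ten monomials of degree at most two in $u,v,w$ to quadrics and apply them to $f$. This shows that $\Spec A\subset\AAA^3$ is apolar if and only if there is a linear map $\varphi:A\to\CC$ with
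\begin{equation}\label{eq:phi}
\varphi(w)=\varphi(uv)=1,\qquad \varphi=0\ \text{ on }\ 1,\,u,\,v,\,u^2,\,v^2,\,uw,\,vw,\,w^2.
\end{equation}

The algebra of $\Gamma(a,b,p,q)$ has the basis $1,u,v,uv$ for all values of the parameters. Let $\varphi$ be the coefficient of $uv$. The first two equations in (\ref{eq:parabolas}) give $\varphi(u^2)=\varphi(v^2)=0$, and then
\begin{equation}\label{eq:moments}
\varphi(u^2v)=\varphi(uv^2)=0,\qquad\varphi(u^2v^2)=4ab.
\end{equation}
Hence $w=uv-2ab$ satisfies (\ref{eq:phi}), and we obtain a morphism $\AAA^6\to U$.

Conversely, let $\Gamma=\Spec A$ belong to $U$. By (\ref{eq:phi}) the Gram matrix of $1,u,v,w$ for the pairing $(g,h)\mapsto\varphi(gh)$ is invertible. So these elements form a basis of $A$, and $\ker\varphi=\langle1,u,v\rangle$. This kernel contains $u^2$ and $v^2$. Completing the squares, we find a unique translate of $\Gamma$ on which $u^2=2av+p$ and $v^2=2bu+q$ for some, necessarily unique, $a,b,p,q$. Replace $\Gamma$ by this translate, so that (\ref{eq:moments}) holds again. The kernel also contains $uv-w$, say
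$$uv-w=\alpha u+\beta v+\gamma.$$
Pairing with $v$ and with $u$ gives $\alpha=\beta=0$, and then $0=\varphi(w^2)=4ab-2\gamma$. Thus $\Gamma\subset\Gamma(a,b,p,q)$, and both have length four.

The six parameters just found are polynomials in the structure constants of $A$ in the basis $1,u,v,w$, so they define an inverse morphism. The last assertion follows by conjugating the equations.
\end{proof}

Every finite scheme misses some tangent plane of $Q$, and $G$ permutes these planes transitively. Therefore $\fV=G\cdot U$. In particular, $\fV$ is smooth and irreducible of dimension six. It contains the reduced scheme $\Gamma(0,0,1,1)$, so it is a dense open subset of $\VSP(f)$.

\subsection{Quaternary Quadrics}
The \emph{type} of a finite scheme is the list of the lengths of its points. We define the following loci in $\fV$:
\begin{itemize}
\itemsep0em
\item $\fN$ consists of the nonreduced schemes,
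\item $\fY_{3,1}$ of the schemes of type $(3,1)$ or $(4)$,
\item $\fY_{2,2}$ of the schemes of type $(2,2)$ or $(4)$,
\item $\fY_{4}$ of the schemes of type $(4)$,
\item $\fY_{4,sing}$ of the schemes isomorphic to $\Spec\CC[u,v]/(u^2,v^2)$.
\end{itemize}

\begin{theorem}[Micha{\l}ek--Moon]\label{th:main}
The following statements hold on $\fV$, and also on the patch $U$.
\begin{enumerate}
\itemsep0em
\item The boundary $\fY=\partial_{alg}\SSP(f)$ coincides with $\pi(\fB\cap\fF)$ and with $\fN$. It has dimension five and is irreducible over $\CC$.
\item The components of $\Sing\fY$ over $\QQ$ are $\fY_{3,1}$ and $\fY_{2,2}$. Both have dimension four, and their general members have types $(3,1)$ and $(2,2)$ respectively.
\item The variety $\fY_{2,2}$ has two complex components $\fY_{2,2}'$ and $\fY_{2,2}''$, which meet in $\fY_{4,sing}$.
\item We have $\fY_{3,1}\cap\fY_{2,2}=\Sing\fY_{3,1}=\fY_4$. This is a threefold, irreducible over $\QQ$.
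\item The threefold $\fY_4$ has two complex components, $\fY_{2,2}'\cap\fY_{3,1}$ and $\fY_{2,2}''\cap\fY_{3,1}$.
\item Every member of $\fY_4\setminus\fY_{4,sing}$ is isomorphic to $\Spec\CC[x]/(x^4)$.
\item We have $\Sing\fY_4=\Sing\fY_{2,2}=\fY_{4,sing}$. This is a smooth surface, and its members are isomorphic to $\Spec\CC[x,y]/(x^2-y^2,xy)$.
\item The varieties $\fY_4$ and $\fY_{4,sing}$ have the same real points.
\end{enumerate}
\end{theorem}
\begin{proof}
The five loci and $\pi(\fB\cap\fF)$ are $G$-stable. Since $G$ is connected, the components and the singular locus of a $G$-stable variety are again $G$-stable. As $\fV=G\cdot U$, all of them may be computed on $U$. There each is the product of the plane of translations with its intersection with the slice $s=t=0$. So we work in this slice $\AAA^4$, with coordinates $a,b,p,q$, and add two to all dimensions.

\smallskip\noindent\emph{The boundary.}
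The Jacobian determinant of the two parabolas is $4(uv-ab)$, while the equation $w+uv$ of $Q$ restricts on (\ref{eq:parabolas}) to $2(uv-ab)$. Hence $\fN=\pi(\fB\cap\fF)$. Over the slice, $\fF$ is an affine space with coordinates $a,b,u,v$, and $\fB\cap\fF$ is the irreducible quadric $uv=ab$. Since $\fF$ is finite over $\fV$, the locus $\fN$ is an irreducible hypersurface.

On $\fV(\RR)\setminus\fN$ the number of real points of a scheme is locally constant, so $\fY\subset\fN$. The real points of $\Gamma(a,\bar a,p,\bar p)$ correspond to the solutions of $u^2=2a\bar u+p$. There are four for $(a,p)=(\frac12,0)$. For $(a,p)=(0,1)$ the scheme is reduced and there are only two. Lemma \ref{lem:separation}, applied in $U(\RR)\cong\RR^6$, now gives statement 1.

\smallskip\noindent\emph{The strata.}
If $a\neq0$, then $v=(u^2-p)/2a$ and $\Gamma(a,b,p,q)\cong\Spec\CC[u]/(g)$, where
\begin{equation}\label{eq:quartic}
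g=(u^2-p)^2-4a^2(2bu+q).
\end{equation}
This quartic has no cubic term. It is a square exactly when $b=q=0$, and a fourth power exactly when $b=p=q=0$. It has a root $r$ of multiplicity at least three exactly when
$$g=(u-r)^3(u+3r)=(u^2-3r^2)^2+8r^3u-12r^4.$$
Writing $a=-\lambda^3$ and $r=\lambda^2\mu$, this means $b=-\mu^3$, $p=3\lambda^4\mu^2$, $q=3\lambda^2\mu^4$. The case $b\ne0$ is symmetric. If $a=b=0$, the scheme is $u^2=p$, $v^2=q$. It is reduced if $pq\neq0$, has type $(2,2)$ if exactly one of $p,q$ vanishes, and is $\Spec\CC[u,v]/(u^2,v^2)$ if both do. Altogether, in the slice,
\begin{align*}
\fY_{3,1}&=\{(-\lambda^3,\,-\mu^3,\,3\lambda^4\mu^2,\,3\lambda^2\mu^4):\lambda,\mu\in\CC\},\\
\fY_{2,2}&=\{b=q=0\}\cup\{a=p=0\},\\
\fY_{4}&=\{b=p=q=0\}\cup\{a=p=q=0\},\\
\fY_{4,sing}&=\{0\}.
\end{align*}
The first set is the image of $\AAA^2$ under a finite map, hence a closed irreducible surface. The second is a pair of planes meeting at the origin. The third is a pair of lines through the origin, one in each plane, and is by definition the intersection of the first two. This proves statements 3, 5, 6 and 7; for the last we put $u=x+iy$, $v=x-iy$. It also gives the dimensions and general members in statements 2 and 4.

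\smallskip\noindent\emph{The singular loci.}
By (\ref{eq:quartic}), the map $(a,b,p,q)\mapsto(a,g)$ is an isomorphism from $\{a\neq0\}$ onto $\CC^*\times T$, where $T\cong\AAA^3$ is the space of monic quartics without cubic term. It takes $\fN$ to $\CC^*\times\Delta$, where $\Delta$ is the discriminant surface, the classical swallowtail. The normalization of $\Delta$ is $\{(g,r):g(r)=g'(r)=0\}\cong\AAA^2$. So $\Delta$ is smooth at $g$ exactly when the fiber $\Spec\CC[u]/(g,g')$ has length one, that is, for type $(2,1,1)$. Likewise $\fY_{3,1}$ corresponds to the cuspidal curve $u^4-6r^2u^2+8r^3u-3r^4$, whose only singular point is $r=0$. Thus the equalities
$$\Sing\fN=\fY_{3,1}\cup\fY_{2,2},\qquad\Sing\fY_{3,1}=\fY_4$$
hold where $a\neq0$, and by symmetry where $b\neq0$. On the plane $a=b=0$, every point of $\fN$ lies in $\fY_{2,2}$, and the only point of $\fY_{3,1}$ lies in $\fY_4$. No component of $\fY_{2,2}$ or $\fY_4$ is contained in this plane. Since singular loci are closed, both equalities hold everywhere.

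\smallskip\noindent\emph{The fields of definition.}
All our loci are closed and stable under the automorphisms of $\CC$, hence defined over $\QQ$. By Lemma \ref{lem:patch}, conjugation exchanges the two components of $\fY_{2,2}$, and also those of $\fY_4$. So both varieties are irreducible over $\QQ$, which completes statements 2 and 4. A real point of $\fY_4$ must lie on both components, hence in $\fY_{4,sing}$. This is statement 8.
\end{proof}

\begin{remark}
Dividing the discriminant of (\ref{eq:quartic}) by $2^{12}a^4$ gives the equation of $\fY$ on $U$:
$$p^2q^2-4a^2q^3-4b^2p^3+18a^2b^2pq-27a^4b^4=0.$$
\end{remark}

\begin{remark}
For the quadric $x_1x_4+x_2x_3$ of signature $(2,2)$ one takes $u=y_2/y_1$ and $v=y_3/y_1$, and all six coordinates on $U$ are rational. The complex geometry is the same. So is statement 1, as one sees by comparing $\Gamma(0,0,1,1)$ with $\Gamma(0,0,1,-1)$. However, the components of $\fY_{2,2}$ and $\fY_4$ are now defined over $\QQ$, and statement 8 fails.
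\end{remark}

\subsection{Nonapolar Limits}
The proof of Theorem \ref{th:main} is complete. We add a description of the points of $\VSP(f)$ that lie in no patch. The role of the lines of $Q$ was found in \cite{JRS}.

\begin{proposition}\label{prop:limits}
The variety $\VSP(f)$ is smooth. The complement of $\fV$ consists of the length four subschemes of lines on $Q$. These form two divisors $E',E''$, one for each ruling, without real points. Theorem \ref{th:main} holds on $\VSP(f)$ for the closures of its loci, with one necessary change: there $\pi(\fB\cap\fF)=\fY\cup E'\cup E''$.
\end{proposition}
\begin{proof}
For $a\neq0$ put $\epsilon=1/2a$ and write $g=u^4-2pu^2-cu+e$, so that $c=8a^2b$. The equations (\ref{eq:parabolas}) become
$$g(u)=0,\qquad v=\epsilon(u^2-p),\qquad w=uv-\epsilon c/2.$$
They still make sense for $\epsilon=0$. Together with the translations they define a map from $\AAA^3\times T$, with coordinates $(s,t,\epsilon,g)$, to the open set $W$ of schemes in $\AAA^3$ whose algebra is generated by $u$. This map has a regular left inverse: the minimal polynomial of $u$ gives $s$ and $g$, and the expansion of $v$ in $1,u,u^2,u^3$ gives $\epsilon$ and $t$. So it is a closed embedding, and by dimension its image is $U'=\VSP(f)\cap W$. The divisor $\epsilon=0$ consists of all length four subschemes of the affine lines $v=t$, $w=-tu$ on $Q$. Exchanging $u$ and $v$ gives a chart $U''$ for the other ruling.

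We claim that every $\Gamma\in\VSP(f)$ contained in $\AAA^3$ lies in $U\cup U'\cup U''$. Write $\Gamma$ as the limit of a sequence in $U$. The trace of any polynomial on the coordinate algebras converges along this sequence. On $\Gamma(a,b,p,q)$ the traces of $u,v,u^2,v^2,uv-w$ are $0,0,4p,4q,8ab$. Hence $s$ and $t$ converge, we may assume that they vanish, and then $p,q,ab$ converge. If $a$ and $b$ stay bounded, then $\Gamma\in U$. Otherwise, say, $a\to\infty$ along a subsequence. Passing to the limit in $v=(u^2-p)/2a$ and $w=uv-2ab$ shows that $v$ and $w$ are constant on $\Gamma$. So $\Gamma\in U'$, as claimed.

Thus the $G$-translates of $U,U',U''$ cover $\VSP(f)$. This gives smoothness and the description of the complement of $\fV$. Conjugation exchanges the rulings, so the disjoint divisors $E',E''$ have no real points. On $U'$ the closure of each locus in Theorem \ref{th:main} is the product of $\AAA^3$ with a closed subset of $T$. Hence the assertions about intersections and singular loci extend from $\epsilon\ne0$ to $\epsilon=0$, and likewise on $U''$. Finally, the members of $E'\cup E''$ lie on $Q$, so they belong to $\pi(\fB\cap\fF)$.
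\end{proof}

\section{The Real Rank Boundary of Quaternary Cubics}
Let $\dim V=4$ and let $\mathcal R_{4,3}$ be the set of real cubics of real rank five. The Zariski closure of its boundary is denoted by $\partial_{alg}\mathcal R_{4,3}$. We work with affine cones and consider the map
$$\sigma:(V^*)^5\to S^3(V^*)\cong\CC^{20},\qquad(\ell_1,\dots,\ell_5)\mapsto\ell_1^3+\dots+\ell_5^3.$$
Let $H$ be the finite group that permutes the five forms and multiplies them by cube roots of unity. Sylvester's Pentahedral Theorem \cite[Section 9.4.1]{Dol} states that the fiber of $\sigma$ over a general cubic is a single $H$-orbit. Let $D$ be the product of the five maximal minors of the coefficient matrix of $\ell_1,\dots,\ell_5$. It has degree $20$.

\begin{lemma}\label{lem:forty}
There is an irreducible form $\Phi$ of degree $40$ on $S^3(V^*)$ with $\Phi\circ\sigma=D^6$. Over $\{\Phi\neq0\}$ the map $\sigma$ is an unramified covering whose fibers are $H$-orbits.
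\end{lemma}
\begin{proof}
At a point of $P=\{D\neq0\}$ we may choose coordinates in which the five forms are proportional to $x_1,\dots,x_4$ and $\ell=x_1+\dots+x_4$. The image of the differential of $\sigma$ is spanned by the sixteen monomials $x_i^2x_j$ and the four cubics $\ell^2x_j$. Modulo the monomials, $\ell^2x_j$ is twice the sum of the three squarefree cubic monomials divisible by $x_j$. These four sums are independent, so $\sigma$ is \'etale on $P$.

The group $H$ acts freely on $P$. The induced map $P/H\to\CC^{20}$ is \'etale, and it is birational by Sylvester's theorem. By Zariski's Main Theorem it is an isomorphism onto an open set $O$. Since $O$ is affine, its complement has pure codimension one. The group of units of $O$ modulo scalars is therefore freely generated by the equations of the components of this complement.

On the other hand, the units of $O$ are the $H$-invariant units of $P$. The five minors are irreducible, so a unit of $P$ is a scalar times a Laurent monomial in them. Invariance under permutations forces the five exponents to be equal. A transposition multiplies $D$ by $-1$, and scaling $\ell_1$ by a cube root of unity $\zeta$ multiplies $D$ by $\zeta^4=\zeta$. So the invariant units modulo scalars are generated by $D^6$.

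Hence the complement of $O$ is defined by one irreducible polynomial $\Phi$, which we may scale so that $\Phi\circ\sigma=D^{\pm6}$. The sign is positive because $\Phi\circ\sigma$ is a polynomial. Thus $\sigma^{-1}(O)=P$, and $\Phi$ is homogeneous of degree $6\cdot20/3=40$.
\end{proof}

\begin{proposition}[Micha{\l}ek--Moon]
Let $J=J(\sigma_3(v_3(\PP^3)),\tau(v_3(\PP^3)))$ be the closure of the set of cubics $\ell_1^3+\ell_2^3+\ell_3^3+\ell_4^2\ell_5$. Then $J$ is an irreducible hypersurface of degree $40$, and $\partial_{alg}\mathcal R_{4,3}=J$.
\end{proposition}
\begin{proof}
We show that both sides equal $\{\Phi=0\}$. As $\epsilon\to0$, the image under $\sigma$ of
$$(\ell_1,\ \ell_2,\ \ell_3,\ -\epsilon^{-1}\ell_4,\ \epsilon^{-1}\ell_4+\epsilon^2\ell_5)$$
tends to $\ell_1^3+\ell_2^3+\ell_3^3+3\ell_4^2\ell_5$. Three minors of this tuple are $O(\epsilon)$ and the other two are $O(\epsilon^{-1})$. So $D\to0$, and $\Phi$ vanishes on $J$. At $(x_1,\dots,x_4,\ell)$, the image of the differential of the parametrization of $J$ contains the sixteen monomials $x_i^2x_j$ and the cubics $x_4\ell x_j$ for $j=1,2,3$. These nineteen cubics are independent. As $\Phi$ is irreducible, $J=\{\Phi=0\}$.

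By Lemma \ref{lem:forty}, a real cubic with $\Phi\neq0$ has a unique decomposition into at most five cubes. Its five points $[\ell_i]$ are distinct, vary continuously and are permuted by conjugation. The real rank is five exactly when all of them are real, which is a locally constant condition. It holds for $\sigma(x_1,\dots,x_4,\ell)$ and fails for $\sigma(x_1,x_2,x_3,m+ix_4,m-ix_4)$, where $m=x_1+x_2+x_3$. In both cases $D\neq0$. Lemma \ref{lem:separation} gives $\partial_{alg}\mathcal R_{4,3}=\{\Phi=0\}$.
\end{proof}

\begin{small}
\begin{thebibliography}{9}
\bibitem{DvG} E.~Dardanelli and B.~van Geemen, \emph{Hessians and the moduli space of cubic surfaces}, arXiv:math/0409322.
\bibitem{DS} R.~Dinu and T.~Seynnaeve, \emph{The Hessian discriminant}, arXiv:1909.06681.
\bibitem{Dol} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.
\bibitem{JRS} J.~Jelisiejew, K.~Ranestad and F.-O.~Schreyer, \emph{The variety of polar simplices II}, arXiv:2304.00533.
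\bibitem{MM} M.~Micha{\l}ek and H.~Moon, \emph{Spaces of sums of powers and real rank boundaries}, arXiv:1612.07900.
\bibitem{MMSV} M.~Micha{\l}ek, H.~Moon, B.~Sturmfels and E.~Ventura, \emph{Real rank geometry of ternary forms}, Ann. Mat. Pura Appl. 196 (2017), 1025--1054.
\bibitem{RS} K.~Ranestad and F.-O.~Schreyer, \emph{The variety of polar simplices}, Doc. Math. 18 (2013), 469--505; arXiv:1104.2728.
\bibitem{SS} A.~Seigal and E.~Sukarto, \emph{Ranks and singularities of cubic surfaces}, arXiv:1909.12538.
\end{thebibliography}
\end{small}

\end{document}
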